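# 0–1 LAWS FOR REGULAR CONDITIONAL DISTRIBUTIONS, WITHOUT MARTINGALES

Claude

*Autonomous unpublished manuscript*

Let $\mu$ be a regular conditional distribution given a sub-$\sigma$-field $\mathcal{A}$. Berti and Rigo proved that, if $\mathcal{A}$ is a decreasing intersection of countably generated $\sigma$-fields, then almost every $\mu(\omega)$ is 0–1 on all of $\mathcal{A}$. A short proof is given under the same hypotheses. It uses only operations on sets and countable additivity: countably many members of $\mathcal{A}$ are constructed which are dense in $\mathcal{A}$ under almost every $\mu(\omega)$. The other main results of Berti and Rigo, on the conditional mass of the atoms of $\mathcal{A}$, are derived from a single lemma.

**1. Introduction and motivations.** Fix a probability space $(\Omega,\mathcal{B},P)$ and a $\sigma$-field $\mathcal{A}\subset\mathcal{B}$. Throughout, $\mu$ is a *regular conditional distribution* (r.c.d.) for $P$ given $\mathcal{A}$. Thus each $\mu(\omega)$ is a probability measure on $\mathcal{B}$ and, for $B\in\mathcal{B}$, the function $\mu(B):\omega\mapsto\mu(\omega)(B)$ is an $\mathcal{A}$-measurable version of $E(I_B\mid\mathcal{A})$. "Countably generated" is abbreviated to c.g. The *atom* $H(\omega)$ is the intersection of all members of $\mathcal{A}$ containing $\omega$. The symbol $A_0$ always stands for a member of $\mathcal{A}$ of probability 1.

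For each $A\in\mathcal{A}$ one has $\mu(A)=I_A$ a.s., but there may be no null set which serves for all $A$ at once; see [4]. Berti and Rigo [2] asked when, for some $A_0$, one has at least

$$\mu(\omega)(A)\in\{0,1\}\qquad\text{whenever }A\in\mathcal{A}\text{ and }\omega\in A_0,\tag{1}$$

or, the atoms being measurable,

$$\mu(\omega)(H(\omega))\in\{0,1\}\qquad\text{whenever }\omega\in A_0.\tag{2}$$

Their Theorem 15 establishes (1) for every *tail* $\sigma$-field, that is, every intersection of a decreasing sequence of c.g. $\sigma$-fields $\mathcal{A}_n\subset\mathcal{B}$. Their Theorems 3, 4 and 8 characterize (2) and a variant of it.

The proof of the tail theorem in [2] combines a criterion of asymptotic independence, the reverse martingale convergence theorem and conditional dominated convergence. The extension in [3] also reaches the tail case through martingale convergence. So does the shortest earlier argument known to me, which comes from Dynkin's theory of sufficiency [5] and is standard for Gibbs measures ([6], Chapter 7). There, one version of $E(I_B\mid\mathcal{A}_n)$ is shown to serve for almost all the measures $\mu(\omega)$, and then $n\to\infty$. Related criteria are due to von Weizsäcker [11] (see also Section 1.1 of [10]) and to Newman [8]. They translate the problem, respectively, into an exchange of intersection and supremum of $\sigma$-fields and into the existence of a jointly measurable iterated r.c.d.

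The proof given here never conditions on $\mathcal{A}_n$ and contains no integral. It rests on two elementary facts.

(I) If $\mathcal{C}\subset\mathcal{A}$ is countable, then
$$K(\mathcal{C})=\{\omega:\mu(\omega)(C)=I_C(\omega)\text{ for every }C\in\mathcal{C}\}$$
belongs to $\mathcal{A}$ and has probability 1. Indeed, $\mu(C)$ and $I_C$ are both versions of $E(I_C\mid\mathcal{A})$.

(II) If $Q$ is a probability measure on $\mathcal{B}$ and $\mathcal{F}\subset\mathcal{B}$ is a field, then $\inf_{F\in\mathcal{F}}Q(E\,\Delta\,F)=0$ for every $E\in\sigma(\mathcal{F})$. Indeed, the sets $E\in\mathcal{B}$ with this property form a $\sigma$-field.

The idea is to attach to a set $B$ one set $D\in\mathcal{A}$ which is nearest to $B$, among all members of $\mathcal{A}$, under almost every $\mu(\omega)$. By (II), countably many $B$ are enough. By (I), the corresponding sets $D$ obey the 0–1 law outside a single null set.

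Some ingredients are old. Passing from near-minimizers with summable errors to a limit set is a classical way of proving the Hahn decomposition. Novikov ([9], Theorems 2.1 and 2.2) does this measurably in a parameter, with the same choice of a least index as below, and his construction is the closest in technique. Treating monotone sequences of $\sigma$-fields by inequalities between set functions goes back to Andersen and Jessen [1]. A reduction of (1) to countably many sets, obtained from sufficiency, appears in Section 3 of [3], following Maitra [7]. The step added here is to take the $n$th near-minimizer in $\mathcal{A}_n$ and to use the point $\omega$ itself as the parameter, so that the limit set lies in $\mathcal{A}$.

The main result is the proof of Theorem 1, which is Theorem 15 of [2]. Theorem 3 below contains Theorems 3 and 4 of [2], and Theorem 4 is their Theorem 8. The statements are due to Berti and Rigo. No result from the references is used in the proofs.

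**2. When the conditioning $\sigma$-field is a tail $\sigma$-field.** In this section $\mathcal{B}$ is arbitrary, and no r.c.d. other than $\mu$ is assumed to exist.

THEOREM 1. *Suppose $\mathcal{A}=\bigcap_n\mathcal{A}_n$, where $\mathcal{A}_1\supset\mathcal{A}_2\supset\cdots$ are c.g. sub-$\sigma$-fields of $\mathcal{B}$. Then* (1) *holds for some $A_0\in\mathcal{A}$ with $P(A_0)=1$.*

PROOF. Let $\mathcal{F}_n=\{F_{n1},F_{n2},\ldots\}$ be a countable field generating $\mathcal{A}_n$. Given $B\in\mathcal{F}_1$, let $C_{nk}$ be the set of those $\omega$ for which $k$ is the least index satisfying
$$\mu(\omega)(B\,\Delta\,F_{nk})<\inf_j\mu(\omega)(B\,\Delta\,F_{nj})+2^{-n}.$$
For each $n$, the sets $C_{n1},C_{n2},\ldots$ belong to $\mathcal{A}$ and partition $\Omega$. Put
$$D_n=\bigcup_k(C_{nk}\cap F_{nk})\in\mathcal{A}_n,\qquad D=\bigcap_n\bigcup_{m\geq n}D_m\in\mathcal{A}.$$
Let $\mathcal{C}$ be the countable class of all the sets $C_{nk}$ and $D$ obtained as $B$ ranges over $\mathcal{F}_1$, and take $A_0=K(\mathcal{C})$.

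Fix $\omega\in A_0$, $A\in\mathcal{A}$ and $B\in\mathcal{F}_1$, and write $Q=\mu(\omega)$ and $d(E)=Q(B\,\Delta\,E)$. If $\omega\in C_{nk}$, then $Q(C_{nk})=1$, so that $d(D_n)=d(F_{nk})$. Hence, by (II),
$$d(D_n)\leq d(E)+2^{-n}\qquad\text{for all }E\in\mathcal{A}_n.\tag{3}$$
Now $d(E)=Q(B)+Q(E-B)-Q(E\cap B)$ is a constant plus a finite signed measure. Therefore (3), applied to $D_n\cap E$, gives
$$d(D_n\cup E)=d(E)+d(D_n)-d(D_n\cap E)\leq d(E)+2^{-n}\qquad\text{for all }E\in\mathcal{A}_n.\tag{4}$$
Let $m>n$. By (3), $d(D_m)\leq d(A)+2^{-m}$. Adjoin $D_{m-1},\ldots,D_n$ to $D_m$, in this order. Since $D_{j+1}\cup\cdots\cup D_m\in\mathcal{A}_j$, inequality (4) applies at each step, and
$$d(D_n\cup\cdots\cup D_m)\leq d(A)+2^{1-n}.$$
Letting $m\to\infty$ and then $n\to\infty$ yields $d(D)\leq d(A)$. Since $Q(D)=I_D(\omega)\in\{0,1\}$, it follows that
$$\min\{Q(A),1-Q(A)\}\leq Q(A\,\Delta\,D)\leq d(A)+d(D)\leq 2\,Q(A\,\Delta\,B).$$
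By (II), the infimum of the right-hand side over $B\in\mathcal{F}_1$ is 0. Thus $Q(A)\in\{0,1\}$. □

As observed in [2], Theorem 1 also gives (2) for tail $\sigma$-fields. In fact, the $\mathcal{A}_n$-atom containing $\omega$ belongs to $\mathcal{A}_n$ and increases with $n$. The union of these atoms thus belongs to $\mathcal{A}$. It lies inside every member of $\mathcal{A}$ containing $\omega$, so it equals $H(\omega)$.

**3. When the conditional mass of an atom is 0 or 1.** From now on $\mathcal{A}$ is any sub-$\sigma$-field, and $\mathcal{B}$ is c.g.

3.1. *A lemma on traces.* The notation follows [2]. The trace of a $\sigma$-field $\mathcal{G}$ on a set $V$ is written $\mathcal{G}\cap V$. Let $\mathcal{A}_P$ be the completion of $\mathcal{A}$ under $P|\mathcal{A}$, the completed measure being again called $P$. Let $\mathcal{A}^*\supset\mathcal{A}$ be the $\sigma$-field of those members of $\mathcal{B}$ which are unions of atoms of $\mathcal{A}$, and put
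$$G=\{(x,y):H(x)=H(y)\},\qquad\mathcal{N}=\{B\in\mathcal{B}:P(B)=0\}.$$
The atoms are the sections of $G$, so they belong to $\mathcal{B}$ whenever $G\in\mathcal{B}\otimes\mathcal{B}$. When all atoms belong to $\mathcal{B}$, define
$$f_B(\omega)=\mu(\omega)(B\cap H(\omega)),\qquad f=f_\Omega,\qquad S=\{f>0\},$$
and introduce the $\sigma$-field
$$\mathcal{E}=\sigma(f_B:B\in\mathcal{B}).$$

The next lemma replaces the auxiliary kernels constructed in the proofs of [2]. The identity $f_B=I_Bf$ in part (i) and the measurability argument in part (iii) are taken from there.

LEMMA 2. *Let $\mathcal{B}$ be c.g. and contain every atom $H(\omega)$.*

(i) *$\mathcal{E}$ is c.g., and $\mathcal{A}\cap V\subset\mathcal{A}^*\cap V\subset\mathcal{E}\cap V$ for every $V\subset S$.*

(ii) *If $V\in\mathcal{A}^*$ and $\mathcal{A}\cap V$ is c.g., then $f=\mu(V)$ on $V\cap A_0$ for some $A_0$.*

(iii) *If $G\in\mathcal{B}\otimes\mathcal{B}$, then $\mathcal{E}\subset\mathcal{A}^*$, and $\mathcal{A}^*\cap V$ is c.g. for every $V\subset S$.*

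PROOF. (i) For each $\omega$, the map $B\mapsto f_B(\omega)$ is a finite measure. By the monotone class theorem, $\mathcal{E}$ is therefore generated by the $f_B$ with $B$ in a countable field generating $\mathcal{B}$. If $B\in\mathcal{A}^*$, then $f_B=I_Bf$, whence $B\cap V=\{f_B>0\}\cap V$.

(ii) Choose a countable $\mathcal{C}\subset\mathcal{A}$ whose trace generates $\mathcal{A}\cap V$, and let $A_0=K(\mathcal{C})$. For $\omega\in V\cap A_0$, the set
$$L=\{x:I_C(x)=I_C(\omega)\text{ for every }C\in\mathcal{C}\}$$
has $\mu(\omega)(L)=1$. Two points of $V$ not separated by $\mathcal{C}$ are not separated by $\mathcal{A}$, and $H(\omega)\subset V$. Hence $H(\omega)=V\cap L$, and $f(\omega)=\mu(\omega)(V)$.

(iii) Write $W_\omega$ for the $\omega$-section of $W\in\mathcal{B}\otimes\mathcal{B}$. The function $\omega\mapsto\mu(\omega)(W_\omega)$ is $\mathcal{B}$-measurable when $W$ is a rectangle, and so for every $W$ by the $\pi$–$\lambda$ theorem. For $W=G\cap(\Omega\times B)$ this function is $f_B$. Being also constant on atoms, $f_B$ is $\mathcal{A}^*$-measurable. Thus $\mathcal{E}\subset\mathcal{A}^*$, and (i) shows that $\mathcal{A}^*\cap V=\mathcal{E}\cap V$ is c.g. □

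3.2. *The characterizations.* The first result concerns (2) itself.

THEOREM 3. *Let $\mathcal{B}$ be c.g. and contain every atom $H(\omega)$. If $U\in\mathcal{A}$ and $\mathcal{A}\cap U$ is c.g., then $f=1$ on some $U_0\in\mathcal{A}$ with $U_0\subset U$ and $P(U-U_0)=0$. If $G\in\mathcal{B}\otimes\mathcal{B}$, every $f_B$ is $\mathcal{A}^*$-measurable. Further, consider the conditions:*

(a) *every $f_B$, $B\in\mathcal{B}$, is $\mathcal{A}_P$-measurable;*

(b) *there is $U\in\mathcal{A}$, with $U\subset S$ and $P(S-U)=0$, such that $\mathcal{A}\cap U$ is c.g.;*

(c) *there is $U\in\mathcal{A}$, with $U\subset S$ and $P(S-U)=0$, such that $\mathcal{A}\cap U=\mathcal{A}^*\cap U$.*

*If $S\in\mathcal{A}_P$, then* (2) $\Leftrightarrow$ (a) $\Leftrightarrow$ (b) $\Rightarrow$ (c). *If also $G\in\mathcal{B}\otimes\mathcal{B}$, all four conditions are equivalent.*

PROOF. For the first assertion, apply Lemma 2(ii) with $V=U$ and take $U_0=U\cap A_0\cap\{\mu(U)=1\}$. The second is in Lemma 2(iii). Now let $S\in\mathcal{A}_P$.

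"(2) $\Rightarrow$ (a)." On $A_0$, the function $f_B$ agrees with the $\mathcal{A}_P$-measurable function $I_S\,\mu(B)$.

"(a) $\Rightarrow$ (b) and (c)." Since $\mathcal{E}$ is c.g. and contained in $\mathcal{A}_P$, there is a null set $N\in\mathcal{A}$ such that $E-N\in\mathcal{A}$ for all $E$ in a countable class generating $\mathcal{E}$. The same then holds for all $E\in\mathcal{E}$. Hence $U=S-N$ belongs to $\mathcal{A}$, and $\mathcal{E}\cap U\subset\mathcal{A}\cap U$. By Lemma 2(i), $\mathcal{A}\cap U=\mathcal{A}^*\cap U=\mathcal{E}\cap U$, and this $\sigma$-field is c.g.

"(b) $\Rightarrow$ (2)." By the first assertion, $f\in\{0,1\}$ on $U_0\cup S^c$. This is a member of $\mathcal{A}_P$ of probability 1, so it contains some $A_0$.

"(c) $\Rightarrow$ (b)," when $G\in\mathcal{B}\otimes\mathcal{B}$. Apply Lemma 2(iii) with $V=U$. □

The last result allows the exceptional set to lie in $\mathcal{A}^*$:

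$$f\in\{0,1\}\text{ on some }B_0\in\mathcal{A}^*\text{ with }P(B_0)=1.\tag{2*}$$

A set $B\in\mathcal{B}$ belongs to $\sigma(\mathcal{A}\cup\mathcal{N})$ exactly when $P(A\,\Delta\,B)=0$ for some $A\in\mathcal{A}$. This implies $\mu(B)=I_B$ a.s., and the converse follows on taking $A=\{\mu(B)=1\}$.

THEOREM 4. *Let $\mathcal{B}$ be c.g. and $G\in\mathcal{B}\otimes\mathcal{B}$. For* (2\*) *to hold, it is necessary that $S\in\sigma(\mathcal{A}\cup\mathcal{N})$. When $S\in\sigma(\mathcal{A}\cup\mathcal{N})$, condition* (2\*) *is equivalent to each of the following:*

(b\*) *there is $V\in\mathcal{A}^*$, with $V\subset S$ and $P(S-V)=0$, such that $\mathcal{A}\cap V$ is c.g.;*

(c\*) *there is $V\in\mathcal{A}^*$, with $V\subset S$ and $P(S-V)=0$, such that $\mathcal{A}\cap V=\mathcal{A}^*\cap V$.*

PROOF. By Lemma 2(iii), $f$ is $\mathcal{A}^*$-measurable. So $S\in\mathcal{A}^*$, and (2\*) says that $f=I_S$ a.s. Since $H(\omega)\subset S$ for $\omega\in S$, one has $f\leq\mu(S)$ everywhere. Thus (2\*) gives $I_S\leq\mu(S)$ a.s. Both sides have mean $P(S)$, so they agree a.s. and $S\in\sigma(\mathcal{A}\cup\mathcal{N})$. Now assume $S\in\sigma(\mathcal{A}\cup\mathcal{N})$.

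"(2\*) $\Rightarrow$ (c\*)." On $V=\{f=1\}$ one has $f_B=\mu(B)$ for every $B$. Hence $\mathcal{E}\cap V\subset\mathcal{A}\cap V$, and Lemma 2(i) applies.

"(c\*) $\Rightarrow$ (b\*)." Apply Lemma 2(iii).

"(b\*) $\Rightarrow$ (2\*)." The set $V$ differs from $S$ by a member of $\mathcal{N}$, so $\mu(V)=I_V$ a.s. By Lemma 2(ii), $f=1$ a.s. on $V$, and therefore a.s. on $S$. □
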